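\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\bB}{\mathbf B}
\newcommand{\bi}{\mathbf i}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cj}{\mathcal J}
\newcommand{\cl}{\mathcal L}
\newcommand{\crr}{\mathcal R}
\newcommand{\cy}{\mathcal Y}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\vt}{\vartheta}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

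\begin{document}

\title[Densities for fractional delay equations]{A H\"ormander theorem for fractional delay equations with Hurst parameter $H>1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Delay equation, fractional Brownian motion, rough paths, H\"ormander condition.}
\subjclass[2020]{60H10, 60G22, 60L20}

\begin{abstract}
We consider differential equations driven by a fractional Brownian motion, whose coefficients depend on the past through a finite matrix-valued measure. For every Hurst parameter $H>1/4$ we construct the solution and prove, under a uniform H\"ormander condition, that it has a strictly positive density in the Schwartz class. The delay measure is arbitrary when $H\ge1/2$. When $H<1/2$ it must satisfy an integrability condition at the origin. Examples show that this condition, the bound $H>1/4$ and the uniformity of the bracket condition cannot be removed.
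\end{abstract}

\maketitle

\section{Introduction}

In the absence of delay, the law of a differential equation driven by a fractional Brownian motion (fBm) is well understood. H\"ormander's condition yields a smooth density for $H>1/2$ \cite{BH}, and in fact for $H>1/4$ \cite{CHLT}. Strict positivity in the elliptic case is established in \cite{BNOT}. The purpose of this article is to reach the same range of Hurst parameters for the delay equation
\begin{equation}\label{eq:main}
dy_t=\si(\bar y_t)\,dB_t+b(\bar y_t)\,dt,\qquad
\bar y_t=\int_{[-h,0]}\nu(d\te)\,y_{t+\te},\qquad y=\xi\ \text{ on }[-h,0].
\end{equation}
Here $B$ is a $d$-dimensional fBm, $y$ is $\R^n$-valued, $\nu$ is an $m\times n$ matrix of finite signed measures, $\si=(\si_1,\dots,\si_d):\R^m\to\R^{n\times d}$ and $b:\R^m\to\R^n$. As $m$ is arbitrary, the coefficients may depend simultaneously on the present state, on discrete delays and on several weighted averages of the past.

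Our starting point is the work of Le\'on and Tindel \cite{LT}, which we quote in its arXiv version. For $b=0$ and a scalar measure $\nu$, their Theorem 1.1 gives a smooth density when
\begin{equation}\label{eq:LT}
H>\frac{7+\sqrt{17}}{16}\approx0.6951,\qquad
\si(\zeta_1)\si(\zeta_2)^*\ge c_0\,\mathrm{Id}\quad\text{for all }\zeta_1,\zeta_2 .
\end{equation}
The proof (see Theorem 4.6 there) also uses that all the derivatives of $\si$ are bounded and that $\nu$ has a density in a suitable $L^p$ space. For one-dimensional elliptic equations with a single discrete delay and $H>1/2$, smoothness and lower bounds are obtained in \cite{FR} and \cite{BR}. Equations with finitely many discrete delays are solved for $H>1/3$ in \cite{NNT} and for $H>1/4$ in \cite{TT}. The bracket conditions that we know of for delayed diffusion coefficients concern Brownian motion: see Chhaibi and Ekren \cite{CE} for discrete delays, and Ohashi, Russo and Shamarova \cite{ORS} for more general path dependence. The latter authors expect their method to extend to rough equations, provided the Jacobian of a lifted equation and its inverse have moments of all orders.

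We work under the following assumptions, where $C_b^\infty$ denotes the smooth functions which are bounded together with each of their derivatives.

\begin{hypothesis}\label{H1}
We have $H\in(1/4,1)$ and $\si,b\in C_b^\infty$. The initial condition $\xi$ is deterministic and H\"older continuous of some order larger than $1-H$.
\end{hypothesis}

\begin{hypothesis}\label{H2}
We have $\int_{[-h,0)}|\te|^{2H-1}\,|\nu|(d\te)<\infty$.
\end{hypothesis}

Hypothesis \ref{H2} always holds if $H\ge1/2$, and it never restricts the atom $\nu_0=\nu(\{0\})$. This atom defines a bracket on maps $U,W:\R^m\to\R^n$ by
\[
[U,W]=DW\,\nu_0\,U-DU\,\nu_0\,W .
\]
It is the Lie bracket in the present state, the past being frozen, as in \cite{CE,ORS}. For a word $\bi=(i,\bi')$ over $\{1,\dots,d\}$, of length $|\bi|\ge2$, set $\si_\bi=[\si_i,\si_{\bi'}]$.

\begin{hypothesis}\label{H3}
There exist $k_*\ge1$ and $c_0>0$ such that
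\[
\sum_{1\le|\bi|\le k_*}\langle\si_\bi(\zeta),e\rangle^2\ge c_0|e|^2,\qquad \zeta\in\R^m,\ e\in\R^n .
\]
\end{hypothesis}

Let $y^\ep$ be the solution of the ordinary delay equation obtained by replacing $dB_t$ with $\ep^{-1}(B_{t+\ep}-B_t)\,dt$ in \eqref{eq:main}. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $T>0$.
\begin{enumerate}
\item As $\ep\to0$, $y^\ep$ converges in $L^p(\Omega;C([0,T];\R^n))$ for every $p<\infty$. The limit $y$ solves \eqref{eq:main} in the rough path sense, and in the Young sense if $H>1/2$.
\item If Hypothesis \ref{H3} also holds, then $y_T$ has a density which belongs to the Schwartz space $\mathcal S(\R^n)$ and is strictly positive at every point of $\R^n$.
\end{enumerate}
\end{theorem}

For $k_*=1$, Hypothesis \ref{H3} is the usual ellipticity $\si\si^*\ge c_0\,\mathrm{Id}$, that is, the case $\zeta_1=\zeta_2$ of \eqref{eq:LT}. In the setting of \cite{LT} we thus obtain every $H>1/2$ and every finite measure $\nu$ under ordinary ellipticity. A non-elliptic example is given by $m=1$, $\nu_0=(1,0,0)$, $\si_1=(1,0,0)^*$ and $\si_2(\zeta)=(0,\cos\zeta,\sin\zeta)^*$.

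The assumptions are discussed in Section \ref{sec:sharp}. Part (1) fails in general for $H\le1/4$, and also for each scalar probability measure violating Hypothesis \ref{H2}. In contrast with equations without delay, part (2) fails if $\si$ is only assumed to be elliptic at each point. For $H=1/2$, Theorem \ref{thm:main} does not contain the results of \cite{CE,ORS}, which allow unbounded coefficients and, respectively, additional brackets and other functionals of the past.

The threshold in \eqref{eq:LT} comes from the moments of the linearized equation. Such moments are delicate for $H<1/2$ even without delay \cite{CLL}, and our strategy is to avoid them. To estimate $E[e^{i\la\cdot y_T}]$, we shift $B$ in finitely many Cameron--Martin directions, acting in a window before $T$ whose length is a small negative power of $|\la|$. Outside a negligible event, the map from the shift to $y_T$ has deterministic bounds on all its derivatives, and it is close to a composition of flows of the frozen vector fields. We are left with a finite-dimensional oscillatory integral. Since $\nu$ is general, this closeness comes with no rate. The key point is therefore a sublevel set estimate which is stable under small perturbations, and whose exponent grows with the number of directions (Lemma \ref{lem:poly}). It takes the place of Norris' lemma.

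Several ingredients are borrowed. Perturbing the noise goes back to Bismut \cite{Bi}, and frequency-dependent time windows are used in \cite{FP}. The link between brackets and Jacobians of iterated flows appears in \cite{CNSW}. The change of basis in Lemma \ref{lem:poly} comes from the theory of the transfinite diameter (see \cite{BC}), and the positivity argument follows the submersion principle of \cite{BL}. Our pathwise calculus adapts \cite{Gu,Gu2,NNT,TT} to a continuum of delays.

Section \ref{sec:alg} sets up this calculus. In Section \ref{sec:eq} we solve the deterministic equation and differentiate it with respect to a control. Section \ref{sec:fbm} treats fBm and contains the proof of Theorem \ref{thm:main}.

\section{Algebraic integration with a weighted delay}\label{sec:alg}

Hypotheses \ref{H1} and \ref{H2} are in force until Section \ref{sec:sharp}. We fix $T>0$ and two exponents such that $\xi$ is $\beta$-H\"older and
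\begin{equation}\label{eq:exp}
1/4<\ga<H,\qquad 1-\ga<\beta\le\min(1,3\ga),
\end{equation}
with $\ga>1/2$ if $H>1/2$. Constants $C$ may depend on these exponents, on $T$ and on the data of \eqref{eq:main}. They never depend on the driving path or on the time scale $\tau$ introduced below.

\subsection{Increments}

For $s\le u\le t$ we write $\delta g_{st}=g_t-g_s$ and $\delta Q_{sut}=Q_{st}-Q_{su}-Q_{ut}$, and we set $|Q|_\ka=\sup_{s<t}|Q_{st}|/(t-s)^\ka$. We use the sewing lemma and a Garsia type inequality, for which we refer to \cite{Gu}.

\begin{proposition}\label{prop:sew}
Let $(Q_{st})_{s\le t}$ be continuous on a compact interval, with $|\delta Q_{sut}|\le C_0(t-s)^\ka$ for some $\ka>0$.
\begin{enumerate}
\item If $\ka>1$, the Riemann sums of $Q$ converge to the increments of a path $J$, and $|\delta J-Q|_\ka\le C_\ka C_0$. Up to an additive constant, $J$ is the only path with $|\delta J-Q|_\ka<\infty$.
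\item For $p\ge1$ we have
$|Q|_\ka\le C_{\ka,p}\big[C_0+\big(\iint_{s<t}|Q_{st}|^p(t-s)^{-\ka p-2}\,ds\,dt\big)^{1/p}\big]$.
\end{enumerate}
\end{proposition}

\subsection{Delayed rough paths}

Write $\nu(d\te)=A(\te)\mu(d\te)$, where $\mu$ is a probability measure, proportional to $|\nu|$ if $\nu\ne0$, and $A$ is bounded and Borel. If $\nu=0$, let $\mu$ be the Dirac mass at $0$. Endow $S=[-h,0]\times\{1,\dots,d\}$ with the product of $\mu$ and the counting measure. The letters $a=(\te,j)$ and $c=(\te',j')$ denote elements of $S$. \emph{An index $a$ or $c$ which is repeated in a product is integrated over $S$.}

Let $x:(-\infty,T]\to\R^d$ be Lipschitz and vanish on $(-\infty,0]$. Put
\[
x^i_{st}=x_t^i-x^i_s,\qquad x^a_{st}=x^j_{s+\te,t+\te},\qquad x^{c|a}_{st}=x^c_{s+\te,t+\te},
\]
and define
\begin{align*}
X^{ai}_{st}&=\int_s^tx^a_{su}\,dx^i_u,& X^{ca}_{st}&=X^{cj}_{s+\te,t+\te},\\
Y^{aci}_{st}&=\int_s^tx^a_{su}x^c_{su}\,dx^i_u,& Z^{cai}_{st}&=\int_s^tX^{ca}_{su}\,dx^i_u .
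\end{align*}
These increments satisfy the Chen relations
\begin{equation}\label{eq:chen}
\begin{aligned}
\delta X^{ai}_{sut}&=x^a_{su}x^i_{ut},\\
\delta Y^{aci}_{sut}&=x^a_{su}x^c_{su}x^i_{ut}+x^a_{su}X^{ci}_{ut}+x^c_{su}X^{ai}_{ut},\\
\delta Z^{cai}_{sut}&=X^{ca}_{su}x^i_{ut}+x^{c|a}_{su}X^{ai}_{ut}.
\end{aligned}
\end{equation}
We call $\bx=(x^i,X^{ai},Y^{aci},Z^{cai})$ the lift of $x$. Its components are unchanged when $(s,t)$ is replaced by $(s\vee0,t\vee0)$, so their H\"older norms can be computed on $[0,T]$. They depend continuously on the delays in these norms. Set
\[
N_1=\sum_i|x^i|_\ga,\quad N_2=\sum_i\int_S|X^{ai}|_{2\ga}\,da,\quad
N_3=\sum_i\int_{S^2}\big(|Y^{aci}|_{3\ga}+|Z^{cai}|_{3\ga}\big)\,da\,dc .
\]
The space $\crr$ of \emph{delayed rough paths} is the closure of the set of lifts for the norm $N_1+N_2+N_3$. Its elements satisfy \eqref{eq:chen} for almost all $(a,c)$. We put $N(\bx)=N_1+N_2^{1/2}+N_3^{1/3}$.

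\subsection{Controlled paths and their integrals}

In this subsection we fix $\bx\in\crr$ and $\tau\in(0,1]$ with $\tau^\ga N(\bx)\le1$. We only consider increments with $0<t-s\le\tau$, and write $\ell=(t-s)/\tau$. For a half-line $I=(-\infty,t_1]$ with $t_1\le T$ and for $\ka\in\R$, let $\|Q\|_{\ka,I}$ be the supremum of $|Q_{st}|/\ell^\ka$ over such $s,t\in I$ and over all the indices carried by $Q$.

A \emph{controlled path} is a family $f=(f_t,f^a_t,f^{ac}_t,\tilde f^{ca}_t)_{t\le T}$ with values in a finite-dimensional space, continuous in $t$ and Borel in $(a,c)$, such that $f^{ac}=f^{ca}$ and $\|f\|_{(-\infty,T]}<\infty$. The norm is defined through the remainders in
\begin{align*}
\delta f_{st}&=f^a_sx^a_{st}+\tfrac12f^{ac}_sx^a_{st}x^c_{st}+\tilde f^{ca}_sX^{ca}_{st}+R_{st},\\
\delta f^a_{st}&=\int_S\big(f^{ac}_sx^c_{st}+\tilde f^{ca}_sx^{c|a}_{st}\big)\,dc+R^a_{st}\qquad(\text{here $a$ is fixed}),
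\end{align*}
by $\|f\|_I=\sup_I|f_t|+[f]_I$ and
\begin{multline*}
[f]_I=\sup_{t\in I,\,a,c}\big(|f_t^a|+|f_t^{ac}|+|\tilde f_t^{ca}|\big)+\|R\|_{\beta,I}+\|R^a\|_{\beta-\ga,I}\\
+\|\delta f^{ac}\|_{\beta-2\ga,I}+\|\delta\tilde f^{ca}\|_{\beta-2\ga,I}.
\end{multline*}
Some of these exponents may be negative, which is harmless. Controlled paths form a Banach space $\cd$. A bounded $\beta$-H\"older path $g$ is identified with $(g,0,0,0)$.

For a smooth function $\phi$, define
\[
\phi(f)=\big(\phi(f_t),\ \phi'(f_t)f^a_t,\ \phi'(f_t)f_t^{ac}+\phi''(f_t)(f_t^a,f_t^c),\ \phi'(f_t)\tilde f_t^{ca}\big).
\]
This rule is linear in $\phi$ and compatible with composition. In particular it defines a bilinear product, and identities between smooth functions carry over to controlled paths.

\begin{lemma}\label{lem:comp}
Let $\phi\in C_b^\infty$. The map $f\mapsto\phi(f)$ is infinitely Fr\'echet differentiable on $\cd$. If $[f]_I\le2$, then
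\[
\|\phi(f)\|_I\le C_\phi,\qquad \|D^k\phi(f)(g_1,\dots,g_k)\|_I\le C_{\phi,k}\|g_1\|_I\cdots\|g_k\|_I .
\]
\end{lemma}

\begin{proof}
Suppose that $[f]_I$ is bounded by a given constant. Write the two expansions as $\delta f=p_1+p_2+R$ and $\delta f^a=q^a+R^a$, where $p_1=f^a_sx^a_{st}$ and $q^a$ are $O(\ell^\ga)$, and $p_2=O(\ell^{2\ga})$. The first remainder of $\phi(f)$ is
\[
\phi(f_t)-\phi(f_s)-\phi'(f_s)(p_1+p_2)-\tfrac12\phi''(f_s)(p_1,p_1).
\]
Replacing $f_t$ by $f_s+p_1+p_2$ costs $O(\ell^\beta)$, and what is left is $O(\ell^{3\ga})$ by Taylor's formula. The second remainder is
\[
\big(\phi'(f_t)-\phi'(f_s)-\phi''(f_s)p_1\big)f^a_s+\big(\phi'(f_t)-\phi'(f_s)\big)q^a+\phi'(f_t)R^a_{st}=O(\ell^{2\ga}+\ell^{\beta-\ga}).
\]
The last two components have increments $O(\ell^\ga+\ell^{\beta-2\ga})$. As $\beta\le3\ga$, we get $\|\phi(f)\|_I\le C_\phi$.

Apply this to a function which agrees with the product on a large ball. By bilinearity, $\|fg\|_I\le C\|f\|_I\|g\|_I$. Next, Taylor's formula gives $\phi(f+g)-\phi(f)-\phi'(f)g=\psi(f,g)(g,g)$ for some $\psi\in C_b^\infty$. Hence $D\phi(f)g=\phi'(f)g$. By induction $D^k\phi(f)$ is multiplication by $\phi^{(k)}(f)$, and the bounds follow.
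\end{proof}

For $\R^n$-valued controlled paths $f=(f_1,\dots,f_d)$, set
\[
\Xi_{st}=\sum_{i=1}^d\Big(f_{i,s}x^i_{st}+f^a_{i,s}X^{ai}_{st}+\tfrac12f^{ac}_{i,s}Y^{aci}_{st}+\tilde f^{ca}_{i,s}Z^{cai}_{st}\Big).
\]
Let also $I_k=(-\infty,T-k\tau]$ for $0\le k\le k_0:=\lceil T/\tau\rceil$.

\begin{lemma}\label{lem:int}
The Riemann sums of $\Xi$ define a path $\cj(f)=\int_0^\cdot f\,d\bx$, vanishing on $(-\infty,0]$, and
\begin{equation}\label{eq:int}
\|\delta\cj(f)-\Xi\|_{\beta+\ga,I}+\|\delta\cj(f)\|_{\ga,I}\le C\tau^\ga N(\bx)\|f\|_I .
\end{equation}
Moreover, the formula
\[
(\cl f)_t=\Big(\int\nu(d\te)\,\cj(f)_{t+\te},\ \ A(\te)f_{j,t+\te},\ \ 0,\ \ A(\te)f^c_{j,t+\te}\Big),\qquad a=(\te,j),
\]
defines a controlled path, and
\begin{equation}\label{eq:L}
[\cl f]_{I}\le C\|f\|_{I},\qquad \sup_{I_k}|\cj(f)|+\|\cl f\|_{I_k}\le C\sum_{l=k}^{k_0}\|f\|_{I_l}.
\end{equation}
\end{lemma}

\begin{proof}
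By \eqref{eq:chen} and the symmetry of $f^{ac}$,
\[
\delta\Xi_{sut}=-\sum_i\Big(R_{i,su}x^i_{ut}+R^a_{i,su}X^{ai}_{ut}+\tfrac12\delta f^{ac}_{i,su}Y^{aci}_{ut}+\delta\tilde f^{ca}_{i,su}Z^{cai}_{ut}\Big).
\]
This is bounded by $C\tau^\ga N(\bx)[f]_I\,\ell^{\beta+\ga}$. Since $\beta+\ga>1$, Proposition \ref{prop:sew}(1) gives \eqref{eq:int}.

The two remainders of $\cl f$ are
\[
\int\nu(d\te)\Big(\delta\cj(f)-\sum_i\big(f_ix^i+f_i^cX^{ci}\big)\Big)_{s+\te,t+\te}
\quad\text{and}\quad A(\te)\big(\delta f_j-f_j^cx^c\big)_{s+\te,t+\te}.
\]
The shifted times stay in $I$. Up to a factor $C\|f\|_I$, these remainders are therefore bounded by $\ell^{3\ga}+\ell^{\beta+\ga}$ and $\ell^{2\ga}+\ell^\beta$, and the increments of the last component by $\ell^\ga+\ell^{\beta-\ga}$. This proves the first bound in \eqref{eq:L}. The second follows by summing the increments of $\cj(f)$, which vanishes on $I_{k_0}$.
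\end{proof}

If $\ga>1/2$, or if $\bx$ is the lift of a Lipschitz path, only the terms $f_{i,s}x^i_{st}$ contribute to the limit of the Riemann sums. Then $\cj(f)$ is a Young integral.

\section{Rough delay equation}\label{sec:eq}

Extend $\xi$ to $(-\infty,T]$ continuously, by constants on both sides of $[-h,0]$. We add to the equation a control $v\in C([0,T];\R^d)$, extended by zero to negative times:
\begin{equation}\label{eq:ctrl}
y_t=\xi_t+\int_0^{t\vee0}\si(\bar y_s)\,d\bx_s+\int_0^{t\vee0}\big(b(\bar y_s)+\si(\bar y_s)v_s\big)\,ds,\qquad t\le T.
\end{equation}
For Lipschitz $x$ this is an ordinary delay equation, which has a unique solution.

\subsection{Existence and continuity of the solution}

\begin{theorem}\label{thm:exist}
The solution map for Lipschitz paths extends uniquely to a continuous map $(\bx,v)\mapsto y(\bx,v)$ on $\crr\times C([0,T];\R^d)$, for the uniform norms on $v$ and $y$. The path $y=y(\bx,v)$ solves \eqref{eq:ctrl}. Furthermore, there is a constant $\eta\in(0,1]$ such that, whenever
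\begin{equation}\label{eq:adm}
\max\big(\tau^\ga N(\bx),\ \tau^\beta,\ \tau\|v\|_\infty\big)<\eta,
\end{equation}
we have, for $s<t\le T$ with $t-s\le\tau$,
\begin{equation}\label{eq:incr}
\Big|\delta y_{st}-\int_s^t\si(\bar y_r)v_r\,dr\Big|\le C\big(\tau^\ga N(\bx)+\tau^\beta\big)\ell^{\beta\wedge\ga}.
\end{equation}
In particular, $\|y(\bx,0)\|_\infty\le C(1+N(\bx))^{1/\ga}$.
\end{theorem}

\begin{proof}
\emph{Step 1: Fixed point.} Assume \eqref{eq:adm}, with $\eta$ to be chosen. We use paths controlled by the dilated path $\hat\bx=(\eta^{-1}x,\eta^{-2}X,\eta^{-3}Y,\eta^{-3}Z)$, for which $\tau^\ga N(\hat\bx)\le1$. The symbols $\cd,\cj,\cl$ now refer to $\hat\bx$. For $z\in\cd$ put
\[
G(z)_t=\xi_t+\int_0^{t\vee0}\big(b(z_s)+\si(z_s)v_s\big)ds,
\]
\[
\cy(z)=G(z)+\eta\,\cj(\si(z)),\qquad \Gamma(z)=\overline{G(z)}+\eta\,\cl\si(z).
\]
If $z=\Gamma(z)$, then $y=\cy(z)$ satisfies $\bar y=z$ and solves \eqref{eq:ctrl}.

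Lemmas \ref{lem:comp} and \ref{lem:int} and condition \eqref{eq:adm} show that, for $[z]_{I_0}\le2$,
\begin{equation}\label{eq:Gamma}
[\Gamma(z)]_{I_0}\le C\eta,\qquad
\|D^p\Gamma(z)(g_1,\dots,g_p)\|_{I_k}\le C_p\,\eta\sum_{l=k}^{k_0}\|g_1\|_{I_l}\cdots\|g_p\|_{I_l}\quad(p\ge1),
\end{equation}
with constants independent of $\eta$. Equip $\cd$ with the equivalent norm
\[
\|g\|_*=\max_{0\le k\le k_0}2^k\|g\|_{I_k}.
\]
For this norm, \eqref{eq:Gamma} gives $\|D^p\Gamma(z)\|\le2C_p\eta$. Fix $\eta$ such that $C\eta\le1$ and $2C_1\eta\le1/2$. Then $\Gamma$ is a contraction of the closed convex set $\{[z]_{I_0}\le1\}$, where it has a unique fixed point. Estimate \eqref{eq:incr} follows from \eqref{eq:int}.

\smallskip\noindent
\emph{Step 2: Continuity.} Keep $\tau$ fixed. Consider a sequence of data converging to $(\bx,v)$ in the open set defined by \eqref{eq:adm}. By \eqref{eq:incr} the corresponding solutions are equicontinuous. Let $y$ be the uniform limit of a subsequence. The components of a fixed point are
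\[
z=\bar y,\qquad z^a_t=\eta A(\te)\si_j(z_{t+\te}),\qquad z^{ac}=0,\qquad \tilde z^{ca}_t=\eta A(\te)\si_j'(z_{t+\te})z^c_{t+\te},
\]
so they all converge uniformly along the subsequence. The remainders and the increments $\Xi$ then converge pointwise. Hence the limit $z$ is controlled by $\hat\bx$, with $[z]_{I_0}\le1$. The first bound in \eqref{eq:int} passes to the limit, and Proposition \ref{prop:sew}(1) identifies $\eta^{-1}(y-G(z))$ with $\cj(\si(z))$. Thus $z$ is the fixed point associated with $(\bx,v)$. This proves continuity.

\smallskip\noindent
\emph{Step 3: Conclusion.} On lifts of Lipschitz paths we have constructed the classical solution. By density and Step 2, $y(\bx,v)$ does not depend on $\tau$. Every pair $(\bx,v)$ satisfies \eqref{eq:adm} for small $\tau$, so the map is defined and continuous everywhere. When $v=0$ we can take $\tau^{-1}\le C(1+N(\bx))^{1/\ga}$, and the last assertion follows by summing \eqref{eq:incr}.
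\end{proof}

By approximation we also see that $y(\bx,v)=y(\bx,0)$ on $(-\infty,t_0]$ if $v$ vanishes on $[0,t_0]$.

\subsection{Differentiability with respect to a control}\label{sec:diff}

Fix $\psi\in C_c^\infty((0,1))$ with $0\le\psi\le2$ and $\int\psi=1$. Let $M\ge1$ and $M\tau<T$. Let $i(j)\in\{1,\dots,d\}$ be congruent to $j$ modulo $d$, and let $(\mathrm e_i)$ be the canonical basis of $\R^d$. For $u\in U_M:=(-\eta/2,\eta/2)^M$ set
\[
v_j(t)=\frac1\tau\,\psi\Big(\frac{t-T}{\tau}+M-j+1\Big)\mathrm e_{i(j)},\qquad v_u=\sum_{j=1}^Mu_jv_j,\qquad F_\tau(u)=y_T(\bx,v_u).
\]
The controls $v_1,\dots,v_M$ act one after the other during $[T-M\tau,T]$.

For $\zeta\in\R^m$, define the frozen vector fields $V_i(w)=\si_i(\zeta+\nu_0w)$ on $\R^n$. Denoting their flows by $e^{sV_i}$, put
\[
\Phi_\zeta(u)=\Phi^M_\zeta(u)=e^{u_MV_{i(M)}}\circ\dots\circ e^{u_1V_{i(1)}}(0).
\]
Each derivative of $\Phi_\zeta(u)$ in $(\zeta,u)$ is bounded on $\R^m\times U_M$.

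\begin{proposition}\label{prop:frozen}
Fix $M$, and write $y=y(\bx,0)$. If $\tau$ is small enough and $N(\bx)\le\tau^{-\ga/2}$, then $F_\tau$ is smooth on $U_M$. Moreover, for every $k$,
\[
\lim_{\tau\to0}\ \sup_{N(\bx)\le\tau^{-\ga/2}}\ \big\|F_\tau-y_T-\Phi_{\bar y_T}\big\|_{C^k(U_M)}=0 .
\]
\end{proposition}

\begin{proof}
For small $\tau$, condition \eqref{eq:adm} holds for all these $\bx$ and all $u\in U_M$. Constants may depend on $M$ in this proof.

\smallskip\noindent
\emph{Step 1: Bounds on the derivatives.} The map $\Gamma=\Gamma(u,z)$ is smooth, and affine in $u$. On $U_M\times\{[z]_{I_0}<2\}$, each of its derivatives of order at least one is bounded for $\|\cdot\|_*$, uniformly in $\tau$ and $\bx$. For the derivatives involving $z$, this is proved as in \eqref{eq:Gamma}. The derivative $\partial_{u_j}\Gamma$ vanishes on $I_M$, so its norm is at most $C2^M$. By \eqref{eq:L}, the same bounds hold for $\cy(u,z)_T$.

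Since $\|D_z\Gamma\|\le1/2$, the implicit function theorem shows that the fixed point $z(u)$ is smooth. Differentiating $z(u)=\Gamma(u,z(u))$ expresses $(\mathrm{Id}-D_z\Gamma)\partial^\al z$ in terms of derivatives of $\Gamma$ and of the $\partial^{\al'}z$ with $1\le|\al'|<|\al|$. By induction $\|\partial^\al z\|_*\le C_\al$, and hence $|\partial^\al F_\tau|\le C_\al$, for $|\al|\ge1$.

\smallskip\noindent
\emph{Step 2: Uniform convergence.} Here $o(1)$ denotes quantities tending to zero with $\tau$, uniformly in $\bx$, $u$ and $t\in[t_0,T]$, where $t_0=T-M\tau$. Let $w=y(\bx,v_u)-y$, which vanishes before $t_0$. Applying \eqref{eq:incr} to both solutions, we get
\[
w_t=\int_{t_0}^t\si(\bar y_s+\bar w_s)\,v_u(s)\,ds+o(1),\qquad \bar y_t=\bar y_T+o(1).
\]
Since $\int|v_u|\le M$, the path $w$ is bounded by a constant. Therefore
\[
|\bar w_t-\nu_0w_t|\le C\,|\nu|([-M\tau,0))=o(1).
\]
It follows that $w_t=\int_{t_0}^t\si(\bar y_T+\nu_0w_s)v_u(s)\,ds+o(1)$. Without the error term, the solution of this equation at time $T$ is $\Phi_{\bar y_T}(u)$. Gronwall's lemma thus gives the claim for $k=0$. The general case follows by interpolation with the bounds of Step 1.
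\end{proof}

\section{Application to fractional Brownian motion}\label{sec:fbm}

\subsection{The lift and the solution}

We take $B$ to be two-sided. With $\hat\phi(\la)=\int e^{i\la t}\phi(t)\,dt$, Wiener integrals with respect to a component of $B$ satisfy
\begin{equation}\label{eq:spec}
E|B(\phi)|^2=c_H\int_\R|\hat\phi(\la)|^2|\la|^{1-2H}\,d\la .
\end{equation}
We use the following result of Coutin and Qian \cite{CQ} (see also \cite[Chapter 15]{FV}): for $H>1/4$, the iterated integrals of order $q\le3$ of the dyadic piecewise linear interpolations of a multidimensional fBm are bounded in $L^2(\Omega)$.

Let $\Sigma=\{s<u_1<\dots<u_q<t\}$. For $q$ distinct components, these iterated integrals are multiple Wiener integrals, whose kernels are the averages of $\1_\Sigma$ over dyadic cubes. The kernels converge to $\1_\Sigma$ in $L^1$, so Fatou's lemma and scaling give
\begin{equation}\label{eq:simplex}
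\int_{\R^q}|\widehat{\1_\Sigma}(\la)|^2\prod_{l=1}^q|\la_l|^{1-2H}\,d\la=C_q(t-s)^{2qH}<\infty,\qquad q\le3.
\end{equation}

Put $B^\ep_t=\ep^{-1}\int_t^{t+\ep}B_s\,ds$, and let $\bB^\ep$ be the lift of $t\mapsto B^\ep_{t\vee0}-B^\ep_0$. Then $y^\ep=y(\bB^\ep,0)$.

\begin{proposition}\label{prop:lift}
As $\ep\to0$, $\bB^\ep$ converges to a random element $\bB$ of $\crr$, in $L^p(\Omega)$ for every $p<\infty$. In particular, $N(\bB)$ has moments of all orders.
\end{proposition}

\begin{proof}
Let $\varpi(\te)=1+|\te|^{2H-1}\1_{\{\te\ne0\}}$, which is $\mu$-integrable by Hypothesis \ref{H2}. Fix $a,c,i$, and let $Q^\ep$ be one of the components $x^i,X^{ai},Y^{aci},Z^{cai}$ of $\bB^\ep$, of order $q=1,2,3,3$ respectively. We claim that, for $0\le s<t\le T$,
\begin{equation}\label{eq:claim}
\|Q^\ep_{st}\|_{L^p}\le C_p\,\varpi(\te)\varpi(\te')(t-s)^{qH},\qquad\text{and $Q^\ep_{st}$ converges in $L^p$.}
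\end{equation}
By the equivalence of moments in a finite sum of Wiener chaoses, it suffices to take $p=2$. Write $r=-\te$ and $r'=-\te'$. Using \eqref{eq:chen} and induction on $q$, we may assume that $(s,t)$ contains none of the points $r,r',r+r'$. Then either $Q^\ep_{st}=0$, or $Q^\ep_{st}$ is the integral, over one or two simplices, of a product of $q$ factors $\dot B^{\ep,i_l}_{u_l-r_l}$. We expand this product by Wick's formula.

\smallskip\noindent
\emph{Step 1: The term without contraction.} For each simplex $\Sigma$, this is a multiple Wiener integral whose kernel has Fourier transform
\[
\widehat{\1_\Sigma}(\la)\prod_{l=1}^qe^{-ir_l\la_l}\,\frac{e^{i\ep\la_l}-1}{i\ep\la_l}.
\]
The product is bounded by $1$ and converges pointwise. By \eqref{eq:simplex} and dominated convergence, this term satisfies \eqref{eq:claim}.

\smallskip\noindent
\emph{Step 2: The contractions.} Let $g(t)=H\,\mathrm{sgn}(t)|t|^{2H-1}$, with $g(0)=0$, and let $g_\ep$ be its convolution with $\ep^{-1}(1-|t|/\ep)_+$. Each component of $\dot B^\ep$ has covariance function $g_\ep'$. The function $g_\ep$ is odd and converges pointwise to $g$. Uniformly in $\ep$,
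\begin{equation}\label{eq:g}
|g_\ep(t)|\le C|t|^{2H-1}\ \text{ if }H\le\tfrac12,\qquad |g_\ep(t)-g_\ep(t')|\le C|t-t'|^{2H-1}\ \text{ if }H>\tfrac12 .
\end{equation}
We omit the component indices, since contractions between distinct components vanish. With $W^r_{su}=B^\ep_{u-r}-B^\ep_{s-r}$, the increments $X,Y,Z$ are respectively
\[
\int_s^tW^r_{su}\,\dot B^\ep_u\,du,\qquad \int_s^tW^r_{su}W^{r'}_{su}\,\dot B^\ep_u\,du,\qquad \int_s^tW^{r+r'}_{su}W^0_{ut}\,\dot B^\ep_{u-r}\,du .
\]
Contracting the dotted factor with another factor produces one of the kernels
\begin{equation}\label{eq:k1}
g_\ep(r+u-s)-g_\ep(r),\qquad g_\ep(r'+u-s)-g_\ep(r'),\qquad g_\ep(r+t-u)-g_\ep(r).
\end{equation}
Contracting the two undotted factors produces a function $k(u)$ with $k(s)=0$. For $Y$ and $Z$ respectively, its derivative is
\begin{equation}\label{eq:k2}
g_\ep(r-r'+u-s)-g_\ep(r-r'-u+s),\qquad g_\ep(r+r'+t-u)-g_\ep(r+r'+u-s).
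\end{equation}
After an integration by parts, the corresponding terms are $\int_s^tk'(u)W^0_{ut}\,du$ and $\int_s^tk'(u)W^r_{ut}\,du$.

Every contraction is thus the integral over $[s,t]$ of a kernel from \eqref{eq:k1} or \eqref{eq:k2}. If $q=3$, the kernel is multiplied by an increment of $B^\ep$, which converges in $L^2$ and has norm at most $(t-s)^H$. The kernels converge pointwise. By \eqref{eq:g} and $g_\ep(0)=0$, they are dominated by functions independent of $\ep$, with integrals at most $C\varpi(\te)\varpi(\te')(t-s)^{2H}$. This proves \eqref{eq:claim}.

\smallskip\noindent
\emph{Step 3: H\"older norms.} Take $p>2/(H-\ga)$, and apply Proposition \ref{prop:sew}(2) with $\ka=q\ga$ to $Q^\ep$ and to $Q^\ep-Q^{\ep'}$. The double integral is handled by \eqref{eq:claim} and dominated convergence. The constant $C_0$ is handled by \eqref{eq:chen} and induction on $q$, noting that the terms of order one carry no weight $\varpi$. We obtain
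\[
\big\||Q^\ep|_{q\ga}\big\|_{L^p}\le C_p\,\varpi(\te)\varpi(\te'),\qquad \lim_{\ep,\ep'\to0}\big\||Q^\ep-Q^{\ep'}|_{q\ga}\big\|_{L^p}=0 .
\]
Minkowski's inequality and dominated convergence in $(a,c)$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Theorem \ref{thm:exist} and Proposition \ref{prop:lift}, $y^\ep$ converges uniformly in probability to $y:=y(\bB,0)$, and $\|y^\ep\|_\infty$ is bounded in every $L^p$. For $H>1/2$ the integral is a Young integral, as observed after Lemma \ref{lem:int}.
\end{proof}

In the setting of \cite{LT}, the process $y$ is therefore the unique solution given by Theorem 3.2 there.

\subsection{Finite-dimensional shifts}

From now on $F_\tau$ is the map of Section \ref{sec:diff} with $\bx=\bB$. Set $\Omega_\tau=\{N(\bB)\le\tau^{-\ga/2}\}$. By Proposition \ref{prop:lift},
\begin{equation}\label{eq:bad}
P(\Omega_\tau^c)\le C_p\tau^p\qquad\text{for every }p.
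\end{equation}
By \eqref{eq:spec} and Plancherel's formula, there is a Wiener integral $\mathsf G_j$ such that $E[\mathsf G_jB_t]=\int_0^tv_j$ for all $t$. Its variance is $C\int|\hat v_j|^2|\la|^{2H-1}d\la=C'\tau^{-2H}$. Put
\[
\ce_\tau(u)=\exp\big(-u\cdot\mathsf G-\tfrac12E[(u\cdot\mathsf G)^2]\big).
\]

\begin{lemma}\label{lem:CM}
For every bounded continuous $\phi$ and $u\in U_M$, we have $E[\phi(y_T)]=E[\phi(F_\tau(u))\,\ce_\tau(u)]$.
\end{lemma}

\begin{proof}
The Cameron--Martin theorem gives $E[\phi(y^\ep_T)]=E[\phi(y_T(\bB^\ep,v^\ep))\,\ce_\tau(u)]$, where $v^\ep_t=\ep^{-1}\int_t^{t+\ep}v_u$. As $v^\ep\to v_u$ uniformly, we can let $\ep\to0$ by Theorem \ref{thm:exist}.
\end{proof}

\subsection{A sublevel set estimate}

We denote Lebesgue measure by $|\cdot|$. Two features of the next lemma matter: the exponent tends to infinity with $L$, and nothing is assumed about the terms of degree less than $K$.

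\begin{lemma}\label{lem:poly}
For integers $K,L\ge1$ there exist $\ka,C>0$ with the following property. Let $P_1,\dots,P_L$ be real polynomials on $\R^L$ of degree at most $K$. Assume that, for each $l$, the coefficients of degree $K$ of $P_l(s)-s_l^K$ are at most $\ka$ in absolute value. Then
\[
\big|\{s\in[0,1]^L:\ \max_l|P_l(s)|\le r\}\big|\le Cr^{L/(4K)},\qquad r>0 .
\]
\end{lemma}

\begin{proof}
Order the monomials lexicographically, comparing the exponent of the last variable first.

\smallskip\noindent
\emph{Step 1.} Let $E\subset[0,1]^L$ be a Borel set of positive measure. We show that there exist $\rho_1,\dots,\rho_L\in(0,1]$ such that
\begin{equation}\label{eq:tower}
|E|\le2^L(\rho_1\cdots\rho_L)^{1/2},\qquad \sup_E|Q|\ge c_\al\,\rho_1^{\al_1}\cdots\rho_L^{\al_L}
\end{equation}
for every polynomial $Q$ with leading term $s^\al$. Here $c_\al>0$ depends only on $\al$.

In one variable, a monic polynomial of degree $j\ge1$ has modulus at least $r^j$ outside $j$ intervals of length $2r$. Its supremum on a set of measure $\rho$ is therefore at least $(\rho/2j)^j$. This settles the case $L=1$, with $\rho_1=|E|$.

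For $L>1$, let $E_\rho\subset[0,1]^{L-1}$ be the set of points above which the fibre of $E$ has measure at least $\rho$. Since $|E|=\int_0^1|E_\rho|\,d\rho$, there is $\rho_L\in(0,1]$ with $|E_{\rho_L}|\ge|E|/(2\sqrt{\rho_L})$. Apply the induction hypothesis to $E_{\rho_L}$ and to the coefficient of $s_L^{\al_L}$ in $Q$, and then apply the one-variable bound on the fibres. This gives \eqref{eq:tower}.

\smallskip\noindent
\emph{Step 2.} Let now $E$ be the set in the statement. We may assume $r\le1$ and $|E|>0$. Put $D=2K(L+1)$, and list the multi-indices with $|\al|\le D$ as $\al^1<\dots<\al^J$. The $L+1$ numbers $\al_1,\dots,\al_L,D-|\al|$ play symmetric roles, so that
\begin{equation}\label{eq:mean}
\sum_{|\al|\le D}\al_l=\frac{JD}{L+1}=2KJ,\qquad 1\le l\le L .
\end{equation}
For points $p_1,\dots,p_J$, let $\Delta_j=\det(p_i^{\al^k})_{i,k\le j}$. If $\Delta_{j-1}\ne0$, then $\Delta_j/\Delta_{j-1}$ is a polynomial in $p_j$ with leading term $p_j^{\al^j}$. By \eqref{eq:tower} and \eqref{eq:mean}, we can choose the points successively in $E$ so that
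\begin{equation}\label{eq:low}
|\Delta_J|\ge C^{-1}(\rho_1\cdots\rho_L)^{2KJ}.
\end{equation}

\smallskip\noindent
\emph{Step 3.} For $|\al|\le D$, set $\al'_l=\lfloor\al_l/K\rfloor$ and $Q_\al=s^{\al-K\al'}\prod_lP_l^{\al_l'}$. The linear map $s^\al\mapsto Q_\al$ does not increase the total degree, so it is block triangular. Its determinant is thus a continuous function of the coefficients of degree $K$ of the $P_l$ alone. It equals $1$ when the parts of degree $K$ are the $s_l^K$, and hence is at least $1/2$ if $\ka$ is small.

On $E$ we have $|Q_\al|\le r^{|\al'|}$, and \eqref{eq:mean} gives $\sum_\al|\al'|\ge L(2J-J)=LJ$. Consequently
\[
|\Delta_J|\le2\,\big|\det(Q_{\al^k}(p_i))_{i,k\le J}\big|\le2\,J!\,r^{LJ}.
\]
Comparing with \eqref{eq:low}, we find $\rho_1\cdots\rho_L\le Cr^{L/(2K)}$. The first bound in \eqref{eq:tower} concludes the proof.
\end{proof}

\subsection{Smoothness of the density}

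We now assume Hypothesis \ref{H3}. Put $K_*=nk_*$ and $M_0=dn4^{k_*}$. When $M=LM_0$, we split $u\in\R^M$ into blocks $u^1,\dots,u^L\in\R^{M_0}$. Given a linear map $\Lambda:\R^n\to\R^{M_0}$ and a smooth $F:U_M\to\R^n$, define
\[
\Theta_l[F](u)=\det\big(D_{u^l}F(u)\,\Lambda\big),\qquad 1\le l\le L .
\]
For $s\in\R^L$, let $\iota(s)\in\R^M$ be the vector whose $l$-th block is $\Lambda(s_l,\dots,s_l)$.

\begin{lemma}\label{lem:brackets}
There exist $c_1>0$ and a finite family of maps $\Lambda$ with the following property. For each $\zeta\in\R^m$ one can find $\Lambda$ in this family, an integer $0\le K\le K_*$ and a number $\omega$ with $|\omega|\ge c_1$ such that, for all $L$ and $l\le L$,
\[
\Theta_l[\Phi^{LM_0}_\zeta](\iota(s))=s_l^K\,\omega_l(s),\qquad\text{with $\omega_l$ smooth and }\omega_l(0)=\omega .
\]
\end{lemma}

\begin{proof}
By Hypothesis \ref{H3} and the Cauchy--Binet formula, there are words $\bi_1,\dots,\bi_n$ of length at most $k_*$ with $|\det(\si_{\bi_1}(\zeta),\dots,\si_{\bi_n}(\zeta))|\ge c_1$, where $c_1>0$ does not depend on $\zeta$. The iterated Lie brackets of the frozen fields are $V_\bi(w)=\si_\bi(\zeta+\nu_0w)$.

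Define diffeomorphisms by $\Psi^i_s=e^{sV_i}$ and
$\Psi^{(i,\bi')}_s=(\Psi^{\bi'}_s)^{-1}\circ e^{-sV_i}\circ\Psi^{\bi'}_s\circ e^{sV_i}$.
The classical commutator formula (see \cite{MM}) states that $\Psi^\bi_s(w)=w+s^{|\bi|}V_\bi(w)+O(s^{|\bi|+1})$. Since $\Psi^\bi$ is smooth in $(s,w)$, the derivative $\partial_s\Psi^\bi_s(w)$ is $s^{|\bi|-1}$ times a smooth function, equal to $|\bi|V_\bi(w)$ at $s=0$.

The map $\Psi^{\bi_n}_{t_n}\circ\dots\circ\Psi^{\bi_1}_{t_1}$ is a composition of at most $n4^{k_*}$ flows, each run for a time $\pm t_j$. Inserting flows run for time zero, we write it as a cyclic composition of $M_0$ flows with times $\Lambda(t_1,\dots,t_n)$. The linear map $\Lambda$ depends only on the words.

For $t^1,\dots,t^L\in\R^n$, the chain rule now shows that the derivative of $\Phi_\zeta(\Lambda t^1,\dots,\Lambda t^L)$ in $t^l_j$ is $(t^l_j)^{|\bi_j|-1}$ times a smooth vector, equal to $|\bi_j|\si_{\bi_j}(\zeta)$ at the origin. Take determinants and set $t^l=(s_l,\dots,s_l)$. The lemma follows, with $K=\sum_j(|\bi_j|-1)$.
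\end{proof}

\begin{proposition}\label{prop:sub}
For every integer $q\ge1$ there exist $M$ and deterministic $r_0,\tau_0,C>0$ such that the following holds on $\Omega_\tau$, for $\tau<\tau_0$. For all unit vectors $e\in\R^n$ and all $\vt>0$,
\[
\big|\{u\in\R^M:\ |u|\le r_0,\ |\nabla(e\cdot F_\tau)(u)|\le\vt\}\big|\le C\vt^q .
\]
\end{proposition}

\begin{proof}
Take $L=4K_*(K_*+1)q$ and $M=LM_0$, and call $E$ the set to be estimated. It suffices to consider small $\vt$. Apply Lemma \ref{lem:brackets} with $\zeta=\bar y_T$, and put $f_l=\Theta_l[F_\tau]/\omega$. By Proposition \ref{prop:frozen}, the derivatives of $F_\tau$ of orders $1,\dots,K_*+2$ have deterministic bounds. If $u\in E$, each matrix $D_{u^l}F_\tau(u)\Lambda$ has a singular value at most $C\vt$. Hence
\begin{equation}\label{eq:small}
\max_l|f_l|\le C\vt\quad\text{on }E .
\end{equation}

Consider the term of degree $K$ in the Taylor expansion at $s=0$ of $s\mapsto f_l(u+\iota(s))$. It would equal $s_l^K$ if we had $u=0$ and $\Phi_\zeta$ in place of $F_\tau$. By Proposition \ref{prop:frozen}, it is as close to $s_l^K$ as we wish for all $|u|\le2r_0$ and $\tau<\tau_0$, provided $r_0<\eta/6$ and $\tau_0$ are small. These two numbers can be chosen deterministic, because $|\omega|\ge c_1$ and $(\Lambda,K)$ ranges over a finite set.

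If $K=0$, we get $f_l\ge1/2$, so $E$ is empty for small $\vt$. If $K\ge1$, set $r=\vt^{1/(K+1)}$. For $|u|\le2r_0$, Taylor's formula gives
\[
r^{-K}f_l(u+r\iota(s))=P_l(s)+O(r),\qquad s\in[0,1]^L,
\]
where the polynomials $P_l$ satisfy the assumptions of Lemma \ref{lem:poly}. By \eqref{eq:small}, $u+r\iota(s)\in E$ implies $\max_l|P_l(s)|\le Cr$. Therefore
\[
\int_{[0,1]^L}\1_E(u+r\iota(s))\,ds\le Cr^{L/(4K)}\le C\vt^q .
\]
Integrate over $|u|\le2r_0$. For small $r$, the left-hand side becomes $|E|$ by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2): smoothness]
Fix $q$, and take $M$ from Proposition \ref{prop:sub}. For large $\la\in\R^n$, set
\[
\vt=|\la|^{-1/3},\qquad \tau=\vt^{1/M}\ge\vt,\qquad \varphi(u)=\frac{\la}{|\la|}\cdot F_\tau(u).
\]
Let $\chi$ be a smooth probability density supported in the unit ball of $\R^M$. Averaging Lemma \ref{lem:CM} over $u$ gives
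\begin{equation}\label{eq:osc}
E[e^{i\la\cdot y_T}]=E\int_{\R^M}e^{i|\la|\varphi(u)}\,\mathsf a(u)\,du,\qquad \mathsf a(u)=\tau^{-M}\chi(u/\tau)\,\ce_\tau(u).
\end{equation}
The Gaussian vector $\tau\mathsf G$ has bounded covariance. Hence $W=\exp(2\tau|\mathsf G|)$ is bounded in $L^2(\Omega)$, uniformly in $\tau$, and
\[
\int\mathsf a\,du\le W,\qquad |\partial^\al\mathsf a|\le C_\al\tau^{-M-|\al|}W\le C_\al\vt^{-1-|\al|}W .
\]
By \eqref{eq:bad} and the Cauchy--Schwarz inequality, the contribution of $\Omega_\tau^c$ to \eqref{eq:osc} is $O(\vt^q)$.

On $\Omega_\tau$, choose a smooth function $\chi_1$ equal to $1$ on the unit ball and supported in the ball of radius $2$. Split $\mathsf a=\mathsf a_1+\mathsf a_2$, with $\mathsf a_1=\mathsf a\,\chi_1(\nabla\varphi/\vt)$. Proposition \ref{prop:sub} gives $\int|\mathsf a_1|\le C\vt^{q-1}W$.

On the support of $\mathsf a_2$ we have $|\nabla\varphi|\ge\vt$. By Proposition \ref{prop:frozen}, the derivatives of $\varphi$ of orders $1,\dots,q+1$ have deterministic bounds. Thus, on this support and for $|\al|\le q$,
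\[
|\partial^\al\mathsf a_2|\le C\vt^{-1-|\al|}W,\qquad \Big|\partial^\al\frac{\nabla\varphi}{|\nabla\varphi|^2}\Big|\le C\vt^{-1-|\al|}.
\]
Integrating by parts $q$ times with the operator $(i|\la|)^{-1}|\nabla\varphi|^{-2}\,\nabla\varphi\cdot\nabla$, we obtain
\[
\Big|\int e^{i|\la|\varphi}\,\mathsf a_2\,du\Big|\le C|\la|^{-q}\vt^{-1-2q}W=C\vt^{q-1}W .
\]

We have proved that $|E[e^{i\la\cdot y_T}]|\le C_q|\la|^{-(q-1)/3}$ for every $q$. Since $y_T$ has moments of all orders, each derivative of its characteristic function is bounded. Interpolation on unit balls shows that these derivatives are rapidly decreasing as well. The characteristic function thus belongs to $\mathcal S(\R^n)$, and $y_T$ has a density $p_T\in\mathcal S(\R^n)$.
\end{proof}

\subsection{Positivity of the density}

\begin{proof}[Proof of Theorem \ref{thm:main}(2): positivity]
Fix $w\in\R^n$ and a point $(y_*,\zeta)$ in the support of the law of $(y_T,\bar y_T)$. By Lemma \ref{lem:brackets} with $L=1$, the differential of $\Phi_\zeta^{M_0}$ is onto at some $u'\in U_{M_0}$. The brackets of the frozen fields span $\R^n$ at every point. By the Chow--Rashevskii theorem, a finite composition of their flows sends $\Phi^{M_0}_\zeta(u')$ to $w-y_*$. Subdividing the times and inserting zeros, we obtain $M$ and $u_*\in U_M$ such that
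\[
y_*+\Phi^M_\zeta(u_*)=w,\qquad D\Phi^M_\zeta(u_*)\text{ is onto.}
\]

Complete $\Phi_\zeta^M$ by $M-n$ linear forms into a local diffeomorphism at $u_*$. The inverse function theorem and a change of variables then provide a closed ball $\mathcal B\subset U_M$ around $u_*$ and $c_2>0$ with the following property. If $\|F-y_*-\Phi^M_\zeta\|_{C^1(\mathcal B)}\le c_2$, then for all bounded continuous $\phi\ge0$,
\[
\int_{\mathcal B}\phi(F(u))\,du\ge c_2\int_{|w'-w|<c_2}\phi(w')\,dw' .
\]
By Proposition \ref{prop:frozen}, this applies to $F=F_\tau$ for small $\tau$, on the event $\Omega'$ where $\Omega_\tau$ occurs and $(y_T,\bar y_T)$ lies in a small fixed neighbourhood of $(y_*,\zeta)$. By \eqref{eq:bad}, we can fix $\tau$ so that $P(\Omega')>0$. Integrating Lemma \ref{lem:CM} over $\mathcal B$, we get
\[
|\mathcal B|\,E[\phi(y_T)]\ge c_2\,E\Big[\1_{\Omega'}\min_{\mathcal B}\ce_\tau\Big]\int_{|w'-w|<c_2}\phi(w')\,dw' .
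\]
As $p_T$ is continuous, $p_T(w)>0$.
\end{proof}

\subsection{Sharpness of the assumptions}\label{sec:sharp}

In this subsection, $\phi\in C_b^\infty(\R)$ satisfies $|\phi|\le3$ and $\phi(r)=r$ for $|r|\le2$.

\begin{proposition}
Let $n=m=d=2$, $b=0$ and $\xi=0$, and let $\nu$ be a scalar probability measure. Assume either that $H<1/2$ and Hypothesis \ref{H2} fails, or that $H\le1/4$ and $\nu$ is the Dirac mass at $0$. Then there is a uniformly elliptic $\si\in C_b^\infty$ for which $y^\ep_T$ does not converge in probability.
\end{proposition}

\begin{proof}
Write $x_t=B^\ep_{t\vee0}-B^\ep_0$. In the first case, take $\si_1(\zeta)=(1,\phi(\zeta^1))^*$, $\si_2=(0,1)^*$ and $Q_\ep=\int_0^T\bar x^1\,dx^1$. Then
\[
E[Q_\ep]=\int_0^T\int_{[-s,0]}\big(g_\ep(s)-g_\ep(-\te)\big)\,\nu(d\te)\,ds .
\]
Since $g_\ep\ge0$ on $\R_+$, \eqref{eq:g} and Fatou's lemma show that $E[Q_\ep]\to-\infty$.

In the second case, take $\si_1=(1,0)^*$, $\si_2(\zeta)=(0,4+\phi(\zeta^1))^*$ and $Q_\ep=\int_0^Tx^1\,dx^2$. For $\Sigma=\{0<u_1<u_2<T\}$, we have $|\widehat{\1_\Sigma}(\la)|\ge C^{-1}|\la_1|^{-1}$ when $|\la_1+\la_2|\le1/T$ and $|\la_1|$ is large. The integral in \eqref{eq:simplex} is therefore infinite, and $E[Q_\ep^2]\to\infty$ by Fatou's lemma.

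In both cases, the Carbery--Wright inequality \cite{CW} for Gaussian polynomials of degree two gives $P(|Q_\ep|\le R)\le C(R/\|Q_\ep\|_{L^2})^{1/2}\to0$ for every $R$. The event $\{\sup_{[0,T+1]}|B^1|\le1\}$ has positive probability. On this event and for $\ep\le1$, the second component of $y^\ep_T$ is $Q_\ep$ plus a fixed multiple of $x^2_T$. Hence $y^\ep_T$ is not bounded in probability.
\end{proof}

\begin{proposition}
Let $H>1/2$ and $n=d=1$. There is an equation satisfying Hypotheses \ref{H1} and \ref{H2}, with $\si>0$ everywhere, such that $y_8$ has no density which is bounded near $0$.
\end{proposition}

\begin{proof}
Take $h=T=8$, $\xi_\te=\te$ and $\bar y_t=(y_{t-8},y_{t-4},y_{t-1})$. Since $y_{t-8}=t-8$, the coefficients may depend on time. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,5]$ and to $0$ on $[6,\infty)$. With $\psi$ as in Section \ref{sec:diff}, consider
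\[
dy_t=\Big(\chi(t)+(1-\chi(t))\,e^{-(y_{t-4})^4}\Big)dB_t-\psi(t-7)\,\phi(y_{t-1})\,dt .
\]
Then $y=B$ on $[0,5]$. Choose $k\in C_c^\infty((0,5))$ with $k=2$ on $[1,4]$. Let $\Omega^R$ be the event that the $\ga$-H\"older seminorm of $B-Rk$ on $[0,8]$ is at most $1/8$. We have $P(\Omega^0)>0$, and the Cameron--Martin theorem and symmetry give $P(\Omega^R)\ge e^{-CR^2}P(\Omega^0)$.

On $\Omega^R$ we have $B\ge2R-1$ on $[1,4]$ and $|B|\le1$ on $[5,8]$. By Young's estimate, the term containing the exponential contributes $O(e^{-R^4})$ as $R\to\infty$. Thus, for $t\in[6,7]$,
\[
y_t=Y+O(e^{-R^4}),\qquad\text{where }Y=-\int_5^6\chi'(s)B_s\,ds\in[-1,1].
\]
The drift on $[7,8]$ cancels $Y$, so that $y_8=O(e^{-R^4})$. We conclude that $P(|y_8|\le Ce^{-R^4})\ge C^{-1}e^{-CR^2}$ for large $R$. This rules out a density bounded near $0$.
\end{proof}

\begin{remark}
Frozen brackets with the drift cannot simply be added to Hypothesis \ref{H3}. Using the initial condition as a clock as above, consider
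\[
dy^1_t=dB_t,\qquad dy^2_t=\cos(t+y^1_t)\,(dB_t+dt),\qquad y_0=0 .
\]
The vectors $\si$, $[\si,b]$ and $[\si,[\si,b]]$ span $\R^2$ uniformly. Nevertheless $y^2_t=\sin(t+y^1_t)$, so the law of $y_t$ is singular. Drift brackets have to account for the motion of the past, as they do in \cite{CE}, and we do not treat such conditions here.
\end{remark}

\end{document}
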